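\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Gup}{G_{\mathrm{up}}}
\newcommand{\Gdown}{G_{\mathrm{down}}}

\title{Coloring triangle-free graphs with no even hole $\geq 6$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lagoutte showed that the chromatic number of a triangle-free graph is bounded if all its even holes have length four. We give a short, self-contained proof, which lowers the bound from $12\cdot 10^{18}$ to $16$. A parity count in two induced trees shows that each component of a breadth-first search level is covered by the second neighborhoods of at most four vertices, and each of these neighborhoods is bipartite.
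\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Induced cycles on four or more vertices are called \emph{holes}, and we write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. Following Gy\'arf\'as \cite{Gyarfas}, a class closed under taking induced subgraphs is \emph{$\chi$-bounded} when, on this class, $\chi$ is at most some function of $\omega$.

Excluding all even holes gives such a class, with $\chi\leq 2\omega-1$ \cite{Bisimplicial, StillBisimplicial}. Reed conjectured that $\chi$-boundedness survives when holes of length four are allowed, and Lagoutte settled the triangle-free case.

\begin{theorem}[\cite{Lagoutte}] \label{th: Lagoutte}
The triangle-free graphs that have no even hole of length at least $6$ have bounded chromatic number.
\end{theorem}

Her proof builds Parity Changing Paths, modeled on a tool of Bonamy, Charbit and Thomass\'e \cite{BCT}. It is carried out first with $5$-holes excluded and then again in general, and it yields $\chi\leq 12\cdot 10^{18}$. Theorem~\ref{th: Lagoutte} also follows from each of two far more general results of Scott and Seymour, both with long proofs. The first finds holes of many consecutive lengths in triangle-free graphs of large chromatic number \cite{SSConsecutive}. The second finds holes of every residue in graphs of bounded clique number and large chromatic number \cite{SSResidues}, and so proves Reed's conjecture in full.

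More recent work has concerned larger girth. Wu, Xu and Xu conjectured (see \cite{Chen, WangWu}) that, for every $\ell\geq 2$, graphs of girth $2\ell$ with no longer even hole are $3$-colorable. This was proved by Chen \cite{Chen} for $\ell\geq 5$, and by Wang and Wu \cite{WangWu} for $\ell=4$. The graphs of Theorem~\ref{th: Lagoutte} that contain a $4$-hole form the case $\ell=2$.

\paragraph{Contribution} We give a short proof of Theorem~\ref{th: Lagoutte} in the following explicit form.

\begin{theorem} \label{th: main}
If a graph $G$ has no triangle and no even hole of length at least $6$, then $\chi(G)\leq 16$.
\end{theorem}

We first fix some notation. Let $\C$ be the class of graphs in the theorem. The number of edges of a path $P$ is denoted by $|P|$, and $N^2(v)$ is the set of vertices at distance exactly two from $v$. A set $X$ \emph{dominates} a set $Y$ if each vertex of $Y$ has a neighbor in $X$. If $G[X]$ is connected and $X$ dominates two distinct vertices $s,t$, then there is an induced $st$-path with interior in $X$, namely a shortest $st$-path of $G[X\cup\{s,t\}]$.

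In a connected graph, the \emph{$v$-levelling} is the sequence $(N_0,N_1,\ldots)$, where the \emph{level} $N_k$ consists of the vertices at distance $k$ from $v$. Each level dominates the next one, and the ends of an edge lie in the same level or in consecutive levels.

The proof has three steps, for a graph of $\C$:

\begin{enumerate}[label=(\roman*)]
\item \label{step1} Every set $N^2(t)$ induces a bipartite graph (Lemma~\ref{lem: second}).
\item \label{step2} For $k\geq 2$, every component of $G[N_k]$ is covered by at most four sets $N^2(t)$ (Lemma~\ref{lem: four}). Otherwise, we find three vertices of $N_{k-2}$ that are linked by an induced tree from above and by another one from below, and counting the parities of the paths in these trees gives a contradiction.
\item \label{step3} Hence $8$ colors are enough for each level, and $16$ for the whole graph.
\end{enumerate}

Several ingredients are known. Step~\ref{step1} is due to Scott and Seymour \cite{SSConsecutive}, and the existence of the trees (Lemma~\ref{lem: tree}) to Derhy and Picouleau \cite{DP}; both take a few lines, and we prove them here. Pruning a level until each of its vertices has a private neighbor in the next, and comparing the parities of paths above and below it, are techniques from Scott and Seymour's work on odd holes \cite{SSOdd}. Levellings and such parity comparisons are also central in \cite{Lagoutte}. What is new, to our knowledge, is step~\ref{step2}, which makes Parity Changing Paths and the separate treatment of $5$-holes unnecessary.

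\section{Forbidding 6-holes}

For step~\ref{step1}, the only even holes that must be excluded are those of length $6$. The lemma below comes from the proof of \cite[3.1]{SSConsecutive}, and is stated in this form in \cite[Theorem 4.2]{HS}. Our argument is a slight variant of the original one and uses the same two $6$-cycles.

\begin{lemma}[\cite{SSConsecutive}] \label{lem: second}
If $G$ has no triangle and no $6$-hole, then $G[N^2(v)]$ is bipartite for every vertex $v$.
\end{lemma}

\begin{proof}
As $G$ is triangle-free, a $6$-cycle is a hole as soon as its three pairs of opposite vertices are non-adjacent. For $x\in N^2(v)$, let $S(x)$ be the non-empty set $N(x)\cap N(v)$. If $xyz$ is a path of $G[N^2(v)]$, then one of $S(x)$, $S(z)$ contains the other. Indeed, given $a\in S(x)\setminus S(z)$ and $b\in S(z)\setminus S(x)$, the cycle $v\,a\,x\,y\,z\,b\,v$ would be a $6$-hole.

Suppose that $G[N^2(v)]$ is not bipartite. A shortest odd cycle $C$ in it is then a hole of length at least $5$. Take five consecutive vertices $x_1,\ldots,x_5$ of $C$ such that $|S(x_3)|$ is minimum among all vertices of $C$. By the first paragraph, $S(x_3)\subseteq S(x_1)\cap S(x_5)$ and $S(x_2)\cap S(x_4)\neq\emptyset$. Pick $a\in S(x_3)$ and $b\in S(x_2)\cap S(x_4)$. Since there is no triangle, $a$ and $b$ are distinct and non-adjacent. Moreover $x_1x_4$ and $x_2x_5$ are not edges, so $a\,x_1\,x_2\,b\,x_4\,x_5\,a$ is a $6$-hole, a contradiction.
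\end{proof}

\section{General case}

We now turn to Theorem~\ref{th: main}. The parity count uses the following lemma, whose first assertion is due to Derhy and Picouleau (see also \cite[Theorem 1.2]{DPT}).

\begin{lemma}[\cite{DP}] \label{lem: tree}
Any three vertices of a connected triangle-free graph lie in a common induced tree. In particular, they are pairwise joined by three induced paths whose total length is even.
\end{lemma}

\begin{proof}
Let $F$ be a minimal connected induced subgraph containing the three vertices, and suppose that $F$ has a cycle $C$. Join each of the three vertices to $C$ by a shortest path of $F$, possibly of length $0$. Each of these paths meets $C$ in one vertex, and $C$ has at least four vertices, so some vertex $w$ of $C$ is on none of them. Then $C-w$ and the three paths lie in a single component of $F-w$, which contradicts minimality. So $F$ is a tree. The paths of $F$ between the three vertices are induced, and together they form a closed walk in a tree, so their total length is even.
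\end{proof}

The next lemma is step~\ref{step2}.

\begin{lemma} \label{lem: four}
Let $G\in\C$ be connected, let $(N_0,N_1,\ldots)$ be a levelling of $G$, and let $K$ be the vertex set of a component of $G[N_k]$, where $k\geq 2$. Then there is a set $T\subseteq N_{k-2}$ such that $|T|\leq 4$ and $K\subseteq\bigcup_{t\in T}N^2(t)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices of $N_{k-1}$ with a neighbor in $K$, and let $T$ be a minimal subset of $N_{k-2}$ that dominates $A$. Since $A$ dominates $K$, we have $K\subseteq\bigcup_{t\in T}N^2(t)$. It remains to show that $|T|\leq 4$. This is clear if $k=2$, so assume $k\geq 3$ and put $U=N_0\cup\cdots\cup N_{k-3}$.

By minimality, for each $t\in T$ we can choose $t'\in A$ whose only neighbor in $T$ is $t$. Let $T'=\{t' : t\in T\}$, and let
\[
\Gup=G[U\cup T], \qquad \Gdown=G[T'\cup K].
\]
The set $U$ induces a connected graph and dominates $T$, and likewise $K$ induces a connected graph and dominates $T'$. Thus $\Gup$ and $\Gdown$ are connected. They are disjoint, and the only edges between them are the edges $tt'$ with $t\in T$. We claim the following.

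\begin{enumerate}[label=($*$)]
\item \emph{Let $s,t\in T$ be distinct and non-adjacent. If $P$ is an induced $st$-path of $\Gup$ and $Q$ is an induced $s't'$-path of $\Gdown$, then $|P|+|Q|$ is odd.}
\end{enumerate}

Together with $ss'$ and $tt'$, the paths $P$ and $Q$ form a cycle of length $|P|+|Q|+2\geq 5$. Any chord is an edge $uu'$ with $u\in T$ interior to $P$ and $u'\in T'$ interior to $Q$. So if $P$ has its interior in $U$, or $Q$ has its interior in $K$, then this cycle is a hole, and its length is odd because $G\in\C$. For arbitrary $P$ and $Q$, take an induced $st$-path $P_0$ with interior in $U$ and an induced $s't'$-path $Q_0$ with interior in $K$. We have just seen that $|P|+|Q_0|$, $|P_0|+|Q_0|$ and $|P_0|+|Q|$ are odd. Adding these three numbers proves $(*)$.

It follows that $G[T]$ is bipartite. Otherwise it would contain an odd hole, and two non-adjacent vertices $s,t$ of this hole would be joined in $\Gup$ by induced paths of both parities. For any fixed $Q$, one of these paths would violate $(*)$.

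Hence, if $|T|\geq 5$, then $T$ contains three pairwise non-adjacent vertices $r,s,t$. Apply Lemma~\ref{lem: tree} to $r,s,t$ in $\Gup$ and to $r',s',t'$ in $\Gdown$. We obtain six induced paths whose total length is even. But by $(*)$, each of the pairs $\{r,s\}$, $\{s,t\}$ and $\{r,t\}$ contributes an odd number to this total, a contradiction.
\end{proof}

Only step~\ref{step3} is left.

\begin{proof}[Proof of Theorem~\ref{th: main}]
We may assume that $G$ is connected. Let $(N_0,N_1,\ldots)$ be the levelling from any vertex. The levels $N_0$ and $N_1$ are stable sets. For $k\geq 2$, Lemmas~\ref{lem: second} and~\ref{lem: four} show that each component of $G[N_k]$ is covered by at most four sets inducing bipartite graphs, and so is $8$-colorable. Using colors $1,\ldots,8$ on the even levels and colors $9,\ldots,16$ on the odd levels gives a proper coloring of $G$.
\end{proof}

\section*{Concluding remark}

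Odd holes belong to $\C$, so the largest chromatic number in $\C$ lies between $3$ and $16$. The conjecture of Wu, Xu and Xu predicts that it is $3$. Our argument does not extend as it stands to graphs with triangles, since Lemma~\ref{lem: tree} fails for the three vertices of a triangle.

\end{document}
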